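# FITTING AN ERROR DISTRIBUTION IN TIME SERIES WITH UNSPECIFIED DYNAMICS

Claude

*Autonomous unpublished manuscript*

This paper determines which error distributions can be fitted when a time series is driven by an unknown linear filter whose coefficients are only square summable. A smooth trend and a smooth variance function, both unknown, are allowed. Among standardized distributions with a density, the normal is the only one that admits a consistent test of asymptotic level $\alpha<1$. For the normal distribution, ignorance of the dynamics costs nothing asymptotically. A test is constructed whose level holds uniformly over all stationary Gaussian processes, ergodic or not. For every filter, under the null hypothesis and under $n^{-1/2}$-alternatives, it agrees with probability tending to one with a classical test computed from the unobserved errors. It is also consistent against every non-Gaussian square integrable function of an i.i.d. sequence. If the conditional variance may depend on the past in an unspecified way, then no such distribution can be fitted.

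*AMS 2020 subject classifications.* Primary 62G10, 62M10; secondary 62M15, 60G15.

*Key words and phrases.* Goodness-of-fit test, linear process, long memory, residuals, phase randomization, characterization of the normal distribution.

**1. Introduction.** Suppose that the conditional distribution of a real time series, given its past, is obtained from a standardized distribution function (d.f.) $F$ by a change of location and scale. For a known d.f. $F_0$, consider testing

$$H_0:F=F_0\quad\text{vs.}\quad H_1:F\ne F_0 .$$

The errors are not observed, so a test has to use residuals, and its behavior then depends on the dynamics. Koul and Ling [13] removed this dependence for a class of parametric heteroscedastic models. Their weighted residual empirical processes have a null limit that involves only $F_0$. Martingale transforms serve the same purpose; see Bai [1]. These tests still require a correctly specified model. The question studied here is whether the model can be dispensed with.

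The observations are

$$y_t=\mu(t/n)+\sigma(t/n)x_t,\qquad 1\le t\le n,\tag{1.1}$$

where $\mu$ and $\sigma>0$ are unknown smooth functions and $x$ is a centered stationary sequence. In the problem of fitting $F$,

$$x_t=\eta_t+\sum_{j\ge1}a_j\eta_{t-j},\qquad \sum_j a_j^2<\infty,\tag{1.2}$$

where the $\eta_t$ are i.i.d. with d.f. $F$, mean 0 and variance 1. The errors are the linear innovations of $x$, that is,

$$x_t-\eta_t\ \text{ is the }L^2\text{ projection of }x_t\text{ on the closed span of }\{x_s:s<t\}.\tag{1.3}$$

Nothing else is assumed about the $a_j$. In particular, there is no rate of decay, no mixing rate, and no bound or smoothness condition on the spectral density.

Boldin [4] and Pierce [17] studied residual tests for autoregressions of finite order. Lee and Wei [14] allowed infinite order, under conditions on the decay of the coefficients. Chan and Ling [7] treated long memory with a prescribed form of decay. The normality tests of Epps [9] and of Lobato and Velasco [15] need no residuals, but assume short memory. All of these results concern a fixed process. Uniformity over the dependence is a further difficulty: Preinerstorfer and Pötscher [18] show that the usual autocorrelation robust tests in regression can have size one.

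The closest earlier method is the phase randomization of Theiler et al. [23]. It is exact for circularly stationary Gaussian vectors (Chan [6]). For a segment of a stationary process it suffers from end effects [20], and data windows have been tried as a remedy [21]. To our knowledge, no consistent test of normality has been shown to hold its level over all stationary Gaussian processes. Nor have residuals been shown to be as good as the errors without a condition on the filter.

This paper proves both statements for a single test. It also shows that, among standardized distributions with a density, the normal is the only one for which a consistent test exists. The positive results rest on two constructions. First, the tapered Fourier transform is cut into blocks of frequencies separated by gaps, and the gaps are discarded. Rotating each block by its own phase is then a symmetry of every stationary Gaussian law, up to a uniformly small error. Second, the residuals are formed by filtering and truncating the Fourier coefficients, and every tuning decision is invariant under these rotations. Given the orbit of the data, the residuals are sums of many small independent terms. This is why no rate of estimation of the filter is needed.

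Several ingredients are borrowed. Adding noise to obtain approximate exchangeability in total variation is in the spirit of Barber and Janson [2]. The role of cubed correlations comes from Breuer and Major [5], and Lobato and Velasco [15] observed that their sum can be estimated without smoothing. The negative results use the fact that limits of linear processes can contain an additional Gaussian term (Bickel and Bühlmann [3]). They also use a category argument of the kind found in Dembo and Peres [8].

Section 2 defines the test and states the results. Section 3 gives examples. All proofs are in Section 4.

**2. The test and the main results.** Fix an infinitely differentiable function $w$ on $\mathbb R$ that is positive on $(0,1)$ and zero elsewhere. Let $2\le g\le m$ be integers with $2g+m\le n/2$, and let $M$ be the largest integer with $M(g+m)+g\le n/2$. Define

$$B_b:=\{j:\ bg+(b-1)m<j\le b(g+m)\},\quad 1\le b\le M,\qquad J:=\bigcup_b B_b .$$

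Thus each block has $m$ elements, and consecutive blocks are separated by gaps of $g$ elements. With $\lambda_j:=2\pi j/n$, put

$$d_j:=n^{-1/2}\sum_{t=1}^n w(t/n)y_te^{-i\lambda_jt},\qquad d:=(d_j)_{j\in J}.$$

For $z\in\mathbb C^J$, write

$$\|z\|^2:=\frac2n\sum_{j\in J}|z_j|^2,\qquad z_t^\vee:=\frac2{\sqrt n}\operatorname{Re}\sum_{j\in J}z_je^{i\lambda_jt},$$

so that $n^{-1}\sum_{t=1}^n(z_t^\vee)^2=\|z\|^2$.

Let $\theta_1,\dots,\theta_M$ be independent and uniform on the unit circle, and independent of everything else. Let $\theta z$ have coordinates $\theta_bz_j$, $j\in B_b$. The symbols $P_\theta$ and $E_\theta$ refer to $\theta$ alone. The $p$-value of a measurable statistic $T$ on $\mathbb C^J$ is

$$p_T(z):=P_\theta\{T(\theta z)\ge T(z)\}.$$

To accommodate discontinuous statistics we add a little noise. Let

$$\tilde d:=d+Sg^{-U}W,\qquad S^2:=n^{-1}\sum_{t=1}^n y_t^2 .$$

Here $U$ is uniform on $[1/2,1]$, the coordinates of $W$ are i.i.d. standard complex normal, and $U$, $W$ and the data are independent.

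Let $\|\cdot\|_r$ be the norm of $C^r[0,1]$, and let $S_0^2:=ES^2$. Denote by $\mathcal G_n(r,L)$ the set of laws of (1.1) in which $x$ is *any* centered stationary Gaussian sequence with unit variance and

$$\|\mu\|_r+\|\sigma\|_r\le LS_0 .$$

For $L\ge2$ this set contains every stationary Gaussian process with positive variance, whatever its mean and spectral measure.

THEOREM 2.1. *Let $r\ge1$ be an integer. There is a constant $C$, depending only on $w$ and $r$, such that the following hold for all $n,m,g,\alpha$ and all $P\in\mathcal G_n(r,L)$.*

(a) *For every measurable $T$,*

$$P\{p_T(\tilde d)\le\alpha\}\le\alpha+\frac{C}{\log g}+CL\sqrt n\,g^{3/2-r}.$$

(b) *Suppose that $|T(z)-T(z')|\le\|z-z'\|$. For $\varrho>0$, let $p:=P_\theta\{T(\theta d)\ge T(d)-2\varrho S\}$. Then*

$$P\{p\le\alpha\}\le\alpha+C(Lg^{1/2-r}/\varrho)^{2/3}.$$

Except in Lemma 4.1 and the proof of Theorem 2.1, we take from now on

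$$g=\lceil n^{1/20}\rceil,\qquad m=g^2,\qquad r=12,\qquad \mu,\sigma\in C^{12}[0,1].\tag{2.1}$$

We next define residuals for an arbitrary $z\in\mathbb C^J$. Let $A$ be a real polynomial with $A(0)=1$, and let $K$ and $1/\delta$ be positive integers. Put $(Az)_j:=A(e^{-i\lambda_j})z_j$. Let $\chi_K$ be the projection of $\mathbb C$ onto the disc of radius $K$ about the origin. Define

$$\zeta_j:=\chi_K((Az)_j),\qquad f_b(t):=n^{-1/2}\sum_{j\in B_b}\zeta_je^{i\lambda_jt},\qquad \hat C_{st}:=2\operatorname{Re}\sum_bf_b(s)\overline{f_b(t)} .$$

Note that $\hat C$ is the covariance matrix of $(\theta\zeta)^\vee$ under $P_\theta$. Let $N:=\{1\le t\le n:\hat C_{tt}\ge\delta^2\}$. For $s,t\in N$, put

$$\hat\eta_t:=\frac{\zeta_t^\vee}{\hat C_{tt}^{1/2}},\qquad \rho_{st}:=\frac{\hat C_{st}}{(\hat C_{ss}\hat C_{tt})^{1/2}},\qquad D:=\frac1n\sum_{s,t\in N,\ s\ne t}|\rho_{st}|^3 .$$

Let $\mathcal A_n$ be increasing finite sets of polynomials whose union consists of all polynomials with rational coefficients and constant term 1. We require the degree and the sum of the absolute coefficients of each $A\in\mathcal A_n$ to be at most $\log n$. Choose $A\in\mathcal A_n$ and $K,1/\delta\le\log n$ to minimize

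$$\|Az\|^2+D+K^{-1}+\delta,\tag{2.2}$$

breaking ties in a fixed order. This choice, the set $N$ and the matrix $\hat C$ are unchanged when $z$ is replaced by $\theta z$.

For real $u$ and $x$, let

$$\psi_u(x):=e^{iux}-e^{-u^2/2}\{1+iux-u^2(x^2-1)/2\},$$

and define

$$\hat Z_n(u):=n^{-1/2}\sum_{t\in N}\psi_u(\hat\eta_t),\qquad Z_n(u):=n^{-1/2}\sum_{t=1}^n\psi_u(\eta_t).$$

The process $Z_n$ is the usual linearization of the empirical characteristic process of the errors, standardized by their sample mean and variance. Fix a nonzero measure $\nu$ on $(0,\infty)$ with $\int\min(1,u^6)\,d\nu<\infty$. Let $\nu_n$ be its restriction to $[1/\log n,\log n]$. The first statistic is

$$T_1(z):=\int|\hat Z_n|^2\,d\nu_n .$$

For i.i.d. standard normal errors, $Z_n$ converges weakly in $L^2(\nu)$ to a centered Gaussian element $Z$. The d.f. $H$ of $\int|Z|^2d\nu$ is continuous, and is strictly increasing on $(0,\infty)$. The *oracle test* is

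$$\phi_n^\circ:=I\Big\{\int|Z_n|^2d\nu>H^{-1}(1-\alpha)\Big\}.$$

A Gaussian weight $\nu$ corresponds to the test of Epps and Pulley [10]. The weight $u^{-2}du$ corresponds to the $L^2(dx)$ distance between the empirical d.f. and the standard normal d.f. $\Phi$, that is, to the energy test [22].

The second statistic serves only to ensure consistency. Enumerate as $(s_k,u_k)$, $k\ge1$, the pairs formed by a rational $s_k\in(0,1]$ and a finite rational vector $u_k=(u_{kl})_l$. Put

$$\Gamma_k(z):=\frac1n\sum_{t\le ns_k}\exp\Big(i\sum_lu_{kl}z^\vee_{t+l}\Big),\qquad
T_2(z):=\sum_{k\ge1}\frac{|\Gamma_k(z)-E_\theta\Gamma_k(\theta z)|}{2^k(1+\sum_l|u_{kl}|)} .$$

With $0<\alpha<1$ and $\alpha_n:=\alpha/\log n$, the proposed test is

$$\phi_n:=I\{p_{T_1}(\tilde d)\le\alpha-\alpha_n\ \text{ or }\ p_{T_2}(\tilde d)\le\alpha_n\}.$$

By Theorem 2.1(a),

$$\sup_{P\in\mathcal G_n(12,L)}E_P\phi_n\le\alpha+C/\log n+CLn^{-1/40}.\tag{2.3}$$

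In the next theorem the residuals are computed from $z=\tilde d$, and $\mathrm{KL}$ denotes Kullback–Leibler divergence.

THEOREM 2.2. *Assume* (1.1), (2.1) *and one of the following conditions.*

(a) *The sequence $x$ is a fixed stationary Gaussian sequence whose innovations $\eta_t$, defined by* (1.3), *have variance* 1.

(b) *Conditions* (1.2) *and* (1.3) *hold with fixed coefficients. The errors $\eta_t$, $t\in\mathbb Z$, have a standardized d.f. $F_n$ with $\mathrm{KL}(F_n\|\Phi)=O(1/n)$.*

*Then*

$$\int|\hat Z_n-Z_n|^2\,d\nu_n=o_p(1)\qquad\text{and}\qquad P(\phi_n\ne\phi_n^\circ)\to0.\tag{2.4}$$

After rescaling $x$ and $\sigma$, condition (a) covers every stationary Gaussian sequence that is not perfectly predictable. For each of them, $T_1(\tilde d)$ has the limiting d.f. $H$ and $E\phi_n\to\alpha$.

Condition (b) covers local alternatives of the form used in [13], namely $F_n=(1-cn^{-1/2})\Phi+cn^{-1/2}\tilde F$, where $\tilde F$ is standardized and has finite $\chi^2$ divergence from $\Phi$. By Le Cam's third lemma, the limiting power is then

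$$P\Big\{\int\big|Z(u)+c\{\tilde\varphi(u)-e^{-u^2/2}\}\big|^2d\nu(u)>H^{-1}(1-\alpha)\Big\},$$

where $\tilde\varphi$ is the characteristic function of $\tilde F$. This does not depend on $\mu$, $\sigma$ or the filter.

THEOREM 2.3. *Assume* (1.1) *and* (2.1). *Let $x_t=\Psi((\varepsilon_{t+j})_{j\in\mathbb Z})$, where $\Psi$ is measurable, the $\varepsilon_j$ are i.i.d., $Ex_0=0$ and $Ex_0^2<\infty$. If $x$ is not a Gaussian process, then $E\phi_n\to1$.*

The last theorem shows that both normality and the restriction on the variance are essential. Its second part concerns a model of exponential GARCH type,

$$y_t=\sigma\eta_t\exp\Big\{\sum_{j\ge1}a_jh(\eta_{t-j})\Big\},\qquad h(x):=I(x>0)-P(\eta_0>0),\qquad a\in\ell^2,\tag{2.5}$$

with a constant $\sigma>0$. Its conditional variance is a function of the signs of the past observations.

THEOREM 2.4. *Let $F_0$ be a standardized d.f. with a density, and let $0<\alpha<\alpha'<1$. Let $\varphi_n$ be any tests, possibly randomized, based on $y_1,\dots,y_n$.*

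(a) *Let $F_0\ne\Phi$. Suppose that $\limsup E\varphi_n\le\alpha$ whenever $y=x$ satisfies* (1.2) *with $F=F_0$ and $\sup_{|z|<1}|\sum_{j\ge1}a_jz^j|\le1/2$. Then $\limsup E\varphi_n\le\alpha'$ for some invertible moving average of finite order whose standardized error d.f. is not $F_0$.*

(b) *Let $F_0$ be normal or not. Suppose that $\limsup E\varphi_n\le\alpha$ whenever* (2.5) *holds with $F=F_0$. Then $\limsup E\varphi_n\le\alpha'$ for some model* (2.5) *of finite order with $F\ne F_0$.*

Under (1.2) and (1.3), $x$ is Gaussian only if $F=\Phi$. Hence (2.3) and Theorems 2.3 and 2.4(a) give the following characterization.

COROLLARY 2.1. *Let $F_0$ be a standardized d.f. with a density, and let $0<\alpha<1$. Consider the model* (1.1)–(1.3) *with $\mu,\sigma\in C^{12}[0,1]$. There exist tests with asymptotic level $\alpha$ at every point of $H_0$, and with power tending to one at every point of $H_1$, if and only if $F_0=\Phi$.*

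The constants in (2.1) were chosen to keep the proofs short, and finite sample tuning is not studied here. Theorem 2.2 covers quadratic statistics. No claim is made about the Kolmogorov–Smirnov statistic.

**3. Some applications.** This section checks the assumptions for some standard models.

3.1. *ARMA and long memory models.* By the Kolmogorov–Szegő theorem, a stationary Gaussian sequence has nonzero innovations if and only if $\int\log f>-\infty$. Here $f$ is the density of the absolutely continuous part of its spectral measure. Theorem 2.2(a) requires nothing more.

It therefore applies to stationary ARMA models of unknown orders, including those with moving average roots on the unit circle. It applies to fractional models with memory parameter below $1/2$, and to seasonal long memory with poles at unknown frequencies. It continues to apply if an independent stationary Gaussian sequence with singular spectrum, such as a sum of random sinusoids, is added. The same test is used in all these cases.

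The bound (2.3) also permits the process to change with $n$. For example, it covers stationary Gaussian autoregressions whose roots approach the unit circle at any speed.

3.2. *Heteroscedastic models.* Theorems 2.1–2.3 allow a smooth variance function under the null hypothesis, and this function need not be specified. By conditioning, Theorem 2.1 also allows $\mu$ and $\sigma$ to be random and independent of $x$, provided the conditional law belongs to $\mathcal G_n(r,L)$.

Stationary causal GARCH and ARMA–GARCH processes with finite variance are functions of their i.i.d. errors. By Theorem 2.3, every such process that is not Gaussian is rejected with probability tending to one. Thus $\phi_n$ is a consistent test of whether any Gaussian linear model can replace such a model.

After a rejection, one may want to fit the error distribution of a conditionally heteroscedastic model. Theorem 2.4(b) shows that this requires some restriction on the conditional variance, such as the parametric one in [13].

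**4. Some general results and the proofs.** We begin with two general lemmas. The letters $C$ and $c$ denote positive constants that may change from line to line.

Put $v:=w\sigma$ and $v_t:=v(t/n)$. For any sequence $x$, let

$$d^x_j:=n^{-1/2}\sum_{t=1}^nv_tx_te^{-i\lambda_jt},\qquad V(\lambda):=n^{-1/2}\sum_{t=1}^nv_te^{-i\lambda t}.$$

Extended by zero, $v$ belongs to $C^r(\mathbb R)$. Summation by parts $r$ times gives

$$|V(\lambda)|\le C\|\sigma\|_r\sqrt n\,(1+n|\lambda|)^{-r},\qquad|\lambda|\le\pi.\tag{4.1}$$

Partition $(0,\pi)$ into intervals $I_1,\dots,I_M$ by cutting at the central frequencies of the gaps between consecutive blocks. Each $I_b$ has length at most $Cm/n$. For $j\in B_b$, the distance on the circle from $\lambda_j$ to the complement of $I_b$ is at least $\pi g/n$.

Let $x$ be a centered stationary Gaussian sequence, with spectral representation $x_t=\int e^{i\lambda t}X(d\lambda)$ and spectral measure $G$. Define

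$$d_j^\circ:=\int_{I_b}V(\lambda_j-\lambda)X(d\lambda),\qquad j\in B_b .$$

Let $\theta x$ be the sequence obtained by multiplying $X$ by $\theta_b$ on $I_b$ and by $\bar\theta_b$ on $-I_b$.

LEMMA 4.1. *The blocks of $d^\circ$ are independent, circularly symmetric Gaussian vectors. Replacing $x$ by $\theta x$ leaves the law of $x$ unchanged and replaces $d^\circ$ by $\theta d^\circ$. The same holds jointly for two jointly stationary Gaussian sequences. Moreover,*

$$E\|d^x-d^\circ\|^2\le C\|\sigma\|_r^2\,g^{1-2r}Ex_0^2,\qquad\|d-d^x\|^2\le C\|\mu\|_r^2\,g^{1-2r}.$$

PROOF. For Borel sets $Q,Q'\subset(0,\pi)$,

$$EX(Q)\overline{X(Q')}=G(Q\cap Q'),\qquad EX(Q)X(Q')=G(Q\cap(-Q'))=0 .$$

So the restrictions of $X$ to the $I_b$ are independent and circularly symmetric. They are also independent of the restriction to $\{0,\pi\}$. The same identities hold for a pair of sequences, with the cross-spectral measure in place of $G$. This proves the invariance statements.

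Next, $E|d_j^x-d_j^\circ|^2=\int_{I_b^c}|V(\lambda_j-\lambda)|^2G(d\lambda)$ for $j\in B_b$. By (4.1), for each $\lambda$, the sum of $|V(\lambda_j-\lambda)|^2$ over the $\lambda_j$ at distance at least $\pi g/n$ from $\lambda$ is at most $C\|\sigma\|_r^2\,ng^{1-2r}$. This gives the first bound. The second follows from the same estimate at $\lambda=0$, with $w\mu$ in place of $v$. □

LEMMA 4.2. *Let $Y=2\operatorname{Re}\sum_b\theta_bp_b$ and $Y'=2\operatorname{Re}\sum_b\theta_bp'_b$, where $p_b,p_b'$ are complex constants of modulus at most $\beta$. Suppose that $EY^2=1$, $EY'^2=1+\kappa$ with $|\kappa|\le1/2$, and $EYY'=\rho$. If $R\ge1$ and $\beta R^2$ is sufficiently small, then for $|u|\le R$,*

$$E\psi_u(Y)\overline{\psi_u(Y')}=q(u,\rho,\kappa)+O\big(R^8\{\beta^2(|\rho|+|\kappa|)+\beta^4\}\big),$$

*where*

$$q(u,\rho,\kappa):=e^{-(1+\kappa/2)u^2}\sum_{k\ge3}\frac{(\rho u^2)^k}{k!},\qquad|q(u,\rho,\kappa)|\le C|\rho|^3\min(1,u^6).$$

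*All constants are absolute.*

PROOF. Let $\omega,\omega'$ range over the union of $[-R,R]$ and the closed unit disc. Then $\omega Y+\omega'Y'=\sum_bX_b$, where the $X_b$ are independent and symmetric, $|X_b|\le4\beta R$ and $\sum_bE|X_b|^2\le CR^2$. By symmetry,

$$\log Ee^{iX_b}=-\tfrac12EX_b^2+\tfrac1{24}\{EX_b^4-3(EX_b^2)^2\}+O(E|X_b|^6).$$

Summing over $b$ gives

$$Ee^{i(\omega Y+\omega'Y')}=\gamma_{\rho,\kappa}(\omega,\omega')\{1+\Pi(\omega,\omega')+O(\beta^4R^8)\}.$$

Here $\gamma_{\rho,\kappa}:=\exp[-\{\omega^2+2\rho\omega\omega'+(1+\kappa)\omega'^2\}/2]$, and $\Pi$ is a homogeneous quartic with coefficients $O(\beta^2)$.

Gaussian characteristic functions with bounded variances are uniformly bounded on the domain considered. Interpolating linearly between the two covariance matrices therefore gives $\gamma_{\rho,\kappa}-\gamma_{0,0}=O(R^2(|\rho|+|\kappa|))$. Hence

$$Ee^{i(\omega Y+\omega'Y')}=\gamma_{\rho,\kappa}+\gamma_{0,0}\Pi+O\big(R^8\{\beta^2(|\rho|+|\kappa|)+\beta^4\}\big).\tag{4.2}$$

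For an entire function $f$, put $\Lambda_uf:=f(u)-e^{-u^2/2}\tau_f(u)$, where $\tau_f$ is the Taylor polynomial of degree 2 of $e^{\omega^2/2}f(\omega)$ at 0. Cauchy's estimates give $|\Lambda_uf|\le|f(u)|+C\sup_{|\omega|\le1}|f(\omega)|$. Also, $\Lambda_u$ maps $\omega\mapsto e^{i\omega x}$ to $\psi_u(x)$.

Apply $\Lambda_u$ in $\omega$ and $\Lambda_{-u}$ in $\omega'$ to (4.2). The first term becomes $q(u,\rho,\kappa)$. The second vanishes, because every monomial of $\Pi$ has degree at most 2 in one of the variables. The order of the remainder is unchanged.

Finally, $|\rho|\le(1+\kappa)^{1/2}\le a:=1+\kappa/2$. Thus $|q(u,\rho,\kappa)|\le(|\rho|/a)^3q(u\sqrt a,1,0)$, and $q(u,1,0)\le\min(1,u^6)$. □

PROOF OF THEOREM 2.1. After an orthogonal transformation, $S^2/S_0^2=\sum_k(m_k+s_kN_k)^2$, with i.i.d. standard normal $N_k$ and $\sum_k(m_k^2+s_k^2)=1$. For $t>0$,

$$Ee^{-tS^2/S_0^2}=\prod_k\frac{\exp\{-tm_k^2/(1+2ts_k^2)\}}{(1+2ts_k^2)^{1/2}}\le\prod_k\{1+2t(s_k^2+m_k^2)\}^{-1/2}\le(1+2t)^{-1/2}.$$

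Taking $t=\epsilon^{-2}$ gives

$$P(S\le\epsilon S_0)\le2\epsilon,\qquad\text{and hence}\qquad E|\log(S/S_0)|\le C.\tag{4.3}$$

Suppose a random vector $z$ has the same law as $\theta z$. Then $P\{p_T(z)\le\alpha\}\le\alpha$. Indeed, given $z$, the variable $p_T(\theta z)$ is the upper tail probability of $T(\theta z)$ evaluated at its observed value. By Lemma 4.1, this applies to $d^\circ$ and to

$$d^*:=d^\circ+S_0g^{-U}W .$$

For (a), condition on the whole sequence $x$. Replacing $S$ by $S_0$ in $\tilde d$ shifts a uniform variable whose range has length $\frac12\log g$. Replacing $d$ by $d^\circ$ then shifts a Gaussian vector whose coordinates have standard deviation at least $S_0/g$. So the total variation distance between the laws of $(x,\tilde d)$ and $(x,d^*)$ is at most

$$\frac{2E|\log(S/S_0)|}{\log g}+\frac{Cg\sqrt n\,E\|d-d^\circ\|}{S_0}\le\frac C{\log g}+CL\sqrt n\,g^{3/2-r}.\tag{4.4}$$

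This proves (a).

For (b), note that $p\ge p_T(d^\circ)$ whenever $\|d-d^\circ\|\le\varrho S$. By (4.3) and Lemma 4.1, this inequality fails with probability at most $2\epsilon+C\{Lg^{1/2-r}/(\varrho\epsilon)\}^2$. Take $\epsilon=(Lg^{1/2-r}/\varrho)^{2/3}$. □

In the next two lemmas, condition (a) of Theorem 2.2 holds and the residuals are computed from $z=d^*$. We condition on $U$, and all bounds are uniform in $U$. Write $\xi:=d^\eta$. Its coordinates, defined for all $j$ modulo $n$, are Gaussian with bounded variances. The indices outside $J\cup(-J)$ will be called *omitted*. Their proportion is $O(1/g)$. By Lemma 4.1,

$$E\|d^*-d^x\|^2\le C/g.\tag{4.5}$$

Let $B$ be the backward shift and put $\epsilon(A):=E\{A(B)x_0-\eta_0\}^2$. By (1.3), $\int|A(e^{-i\lambda})|^2G(d\lambda)=1+\epsilon(A)$, and the infimum of $\epsilon(A)$ over $\bigcup_n\mathcal A_n$ is 0.

LEMMA 4.3. *Fix $A$, $K$ and $\delta$, with $\epsilon:=\epsilon(A)\le1$. Then*

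$$\limsup_nE\|Ad^*-\xi\|^2\le C\epsilon,\qquad\limsup_nED\le C\delta^{-6}\{K^{-1}+K^3(\epsilon+e^{-cK^2})\},$$

*where $C$ and $c$ do not depend on $A$, $K$ or $\delta$.*

PROOF. The vector $Ad^x$ consists of Fourier coefficients of the sequence $(v_tx_t)$ filtered circularly by $A$. Apart from a bounded number of indices $t$, the filtered sequence differs from $v_tA(B)x_t$ by $O(1/n)$ in $L^2$. Parseval's identity and (4.5) give the first assertion.

For $j,k\in J$, put

$$\Sigma_{jk}:=E(Ad^*)_j\overline{(Ad^*)_k},\qquad R_{jk}:=E\zeta_j\bar\zeta_k,\qquad R^\circ_{jk}:=E\xi_j\bar\xi_k .$$

Apart from a diagonal term of order $1/g$, $|\Sigma_{jk}|$ is at most

$$\int_{(0,\pi)}|A(e^{-i\lambda_j})V(\lambda_j-\lambda)|\,|A(e^{-i\lambda_k})V(\lambda_k-\lambda)|\,G(d\lambda).$$

We have $|A(e^{-i\lambda_j})|\le|A(e^{-i\lambda})|+C_A|\lambda_j-\lambda|$. If $|j-k|\ge l$, then one of $\lambda_j,\lambda_k$ is at distance at least $\pi l/n$ from $\lambda$. So (4.1) gives, for every $l\ge0$,

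$$\sum_{|j-k|\ge l}|\Sigma_{jk}|\le Cn(1+l)^{1-r}\int|A(e^{-i\lambda})|^2G(d\lambda)+o(n)\le Cn(1+l)^{1-r}+o(n).\tag{4.6}$$

The map $\chi_K$ is odd and 1-Lipschitz. By the Gaussian interpolation formula, the covariance of real 1-Lipschitz functions of two jointly Gaussian vectors is bounded by the norm of their cross-covariance matrix. Since $Ad^*$ is circularly symmetric, it follows that

$$|R_{jk}|\le\min(K^2,\,C|\Sigma_{jk}|).\tag{4.7}$$

Also, $R^\circ_{jk}=n^{-1}\sum_tv_t^2e^{-i(\lambda_j-\lambda_k)t}=O((1+|j-k|)^{-r})$. This holds for all indices, with distances taken modulo $n$. Hence

$$\sum_{|j-k|\ge K}|R_{jk}-R^\circ_{jk}|^2\le Cn/K+o(n).$$

For the remaining entries, put $e_j^2:=E|\zeta_j-\xi_j|^2$. Then

$$e_j^2\le2E|(Ad^*)_j-\xi_j|^2+Ce^{-cK^2},\qquad|R_{jk}-R^\circ_{jk}|\le CK(e_j+e_k).$$

Together with the first assertion, these bounds yield

$$\limsup_nn^{-1}\sum_{j,k\in J}|R_{jk}-R^\circ_{jk}|^2\le C\Delta,\qquad\Delta:=K^{-1}+K^3(\epsilon+e^{-cK^2}).\tag{4.8}$$

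Since $R_{jk}=0$ for $j,k$ in different blocks,

$$C_{st}:=E\hat C_{st}=\frac2n\operatorname{Re}\sum_{j,k\in J}R_{jk}e^{i(\lambda_js-\lambda_kt)}.$$

Define $C^\circ_{st}$ in the same way from $R^\circ$. The full matrix $R^\circ$, indexed by all residues modulo $n$, is the unitary Fourier conjugate of $\operatorname{diag}(v_t^2)$. An entry outside $J^2\cup(-J)^2$ either has an omitted index or has indices at distance at least $2g$. The squares of these entries sum to $o(n)$. So the squared Frobenius distance from $(C^\circ_{st})$ to $\operatorname{diag}(v_t^2)$ is $o(n)$, and (4.8) gives

$$\limsup_nn^{-1}\sum_{s\ne t}C_{st}^2\le C\Delta .$$

By (4.7) and (4.6) with $l=0$, $\max_{s,t}|C_{st}|\le C+o(1)$. The last display therefore also holds with $|C_{st}|^3$ in place of $C_{st}^2$.

Finally, $\hat C_{st}-C_{st}$ is a sum of $M\le n/m$ independent centered terms, each bounded by $4K^2m^2/n$. Consequently,

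$$n^{-1}\sum_{s,t}E|\hat C_{st}-C_{st}|^3\le CK^6\,n\,(m^3/n)^{3/2}\to0 .$$

Since $D\le\delta^{-6}n^{-1}\sum_{s\ne t}|\hat C_{st}|^3$, the lemma follows. □

LEMMA 4.4. *For the triple selected by* (2.2),

$$\|\zeta-\xi\|+D+K^{-1}+\delta=o_p(1).$$

PROOF. We first show that

$$\|Ad^*\|^2=\|\xi\|^2+\|Ad^*-\xi\|^2+o_p(1),\quad\text{uniformly in }A\in\mathcal A_n.\tag{4.9}$$

This amounts to showing that the inner product of $Ad^*-\xi$ with $\xi$ is uniformly $o_p(1)$. Replace $d^*$ by $d^x$ and restore the omitted indices. By (4.5) and the Cauchy–Schwarz inequality, the inner product changes by $O_p(g^{-1/2}\log n)$.

By Parseval's identity, what remains is a linear combination, with coefficients bounded by $\log n$, of

$$\frac1n\sum_tv_t^2(x_t-\eta_t)\eta_t\qquad\text{and}\qquad\frac1n\sum_tv_{t-k}x_{t-k}v_t\eta_t,\quad1\le k\le\log n,$$

where $t-k$ is read modulo $n$. Except for the $k$ terms that wrap around, the summands are martingale differences with bounded variances. Each average is thus $O(n^{-1/2})$ in $L^1$, and (4.9) follows.

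By (4.9), the selected triple minimizes $\|Ad^*-\xi\|^2+D+K^{-1}+\delta$ up to $o_p(1)$. By Lemma 4.3, the limiting expectation of this sum can be made arbitrarily small at a fixed triple: choose first $\delta$, then $K$, then $A$. Every fixed triple is eventually a candidate. So the sum is $o_p(1)$ at the selected triple. It remains to note that

$$\|\zeta-\xi\|\le\|Ad^*-\xi\|+K^{-1}\Big(\frac2n\sum_{j\in J}|\xi_j|^4\Big)^{1/2}=o_p(1).\qquad\square$$

PROOF OF THEOREM 2.2. Steps 1–4 treat condition (a). By (4.4), we may replace $\tilde d$ by $d^*$.

*Step 1: conditioning on the orbit.* By Lemma 4.1, $(\theta d^*,\theta\eta)$ has the same law as $(d^*,\eta)$. We therefore compute the residuals and errors from the rotated pair, keep the names $\hat\eta_t$ and $\eta_t$, and take expectations over $\theta$ first. The selected triple, $N$, $\hat C$ and $D$ do not depend on $\theta$. We have

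$$\hat\eta_t=2\operatorname{Re}\sum_b\theta_b\,f_b(t)\hat C_{tt}^{-1/2},\qquad\eta_t=2\operatorname{Re}\sum_b\theta_b\,h_b(t),$$

where $h_b(t)$ is the part of the spectral integral of the unrotated error that comes from $I_b$. For each $t$, the $h_b(t)$ are independent complex Gaussian variables with variances $O(m/n)$.

Write $\lesssim$ for an inequality that holds up to a power of $\log n$, with probability tending to one. We have $|f_b(t)|\le Km/\sqrt n$. Together with Gaussian tail bounds, this shows that all coefficients in the last display are bounded by some $\beta\lesssim n^{-2/5}$. Bernstein's inequality, applied to $2\operatorname{Re}\sum_bh_b(s)\overline{h_b(t)}$, gives

$$\vartheta:=\max_{s,t\le n}|E_\theta\eta_s\eta_t-I(s=t)|\lesssim(m/n)^{1/2}\lesssim n^{-9/20}.\tag{4.10}$$

By construction, $E_\theta\hat\eta_s\hat\eta_t=\rho_{st}$. The vectors $(f_b(t))_{t\le n}$ are orthogonal, with squared Euclidean norms at most $mK^2$. So the matrix $(\rho_{st})$ has operator norm at most $2mK^2\delta^{-2}\lesssim m$. Put $c_{st}:=E_\theta\hat\eta_s\eta_t$ for $s\in N$ and $t\le n$. The operator norm bound gives

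$$\sum_{s,t}\rho_{st}^2+\sum_{s,t}c_{st}^2\lesssim nm.\tag{4.11}$$

*Step 2: correlations between residuals and errors.* Let $\xi^\circ$ be formed from the unrotated $\eta$ as $d^\circ$ is formed from $x$. By Lemmas 4.1 and 4.4, $\|\zeta-\xi^\circ\|=o_p(1)$, and this norm is invariant under rotation. Also, the unconditional expectation of $n^{-1}\sum_t\{(\theta\xi^\circ)_t^\vee-v_t\eta_t\}^2$ is $O(1/g)$. Hence

$$\frac1n\sum_{t=1}^nE_\theta\{(\theta\zeta)^\vee_t-v_t\eta_t\}^2=o_p(1).$$

The function $v$ is bounded away from zero on compact subsets of $(0,1)$, and $\delta=o_p(1)$. Using (4.10) and normalizing $(\theta\zeta)_t^\vee$ in $L^2(P_\theta)$, we obtain

$$|N|/n=1+o_p(1),\qquad\frac1n\sum_{s\in N}|1-c_{ss}|=o_p(1).\tag{4.12}$$

Fix $s\in N$ and let $k:=\lfloor n^{2/5}\rfloor$. Let $Q_s$ consist of $s$ and the $k$ indices $t\ne s$ with the largest values of $|c_{st}|$. By (4.10), the $P_\theta$-covariance matrix of $(\eta_t)_{t\in Q_s}$ has norm at most $1+(k+1)\vartheta$. Since $E_\theta\hat\eta_s^2=1$,

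$$\sum_{t\in Q_s}c_{st}^2\le1+(k+1)\vartheta=1+o_p(1).$$

This bounds the sum over $Q_s\setminus\{s\}$ by $1-c_{ss}^2+o_p(1)$, uniformly in $s$. It also shows that $|c_{st}|\lesssim n^{-1/5}$ for $t\notin Q_s$. By (4.11), the latter entries contribute $\lesssim mn^{-1/5}\lesssim n^{-1/10}$ to $n^{-1}\sum|c_{st}|^3$. With (4.12), this proves

$$\frac1n\sum_{s\in N}\sum_{t\ne s}|c_{st}|^3=o_p(1).\tag{4.13}$$

*Step 3: the expansion.* Apply Lemma 4.2, with $R=\log n$, to all pairs $(\hat\eta_s,\hat\eta_t)$ and $(\hat\eta_s,\eta_t)$. By (4.10) and (4.11), the sum of the remainders, divided by $n$, is

$$\lesssim\beta^2\{(nm)^{1/2}+n\vartheta\}+n\beta^4\lesssim n^{-1/4}.$$

The total mass of $\nu_n$ is $O(\log^6n)$, so the remainders are negligible after integration.

Let $\bar q:=\int q(u,1,0)\,d\nu(u)$. The main terms with $s\ne t$ are negligible by $D=o_p(1)$, (4.13) and the bound on $q$. The main terms with $s=t$ are handled by (4.10), (4.12) and dominated convergence. Thus

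$$E_\theta\int|\hat Z_n|^2d\nu_n=\bar q+o_p(1),\qquad E_\theta\int\hat Z_n\bar Z_n\,d\nu_n=\bar q+o_p(1).$$

With $Y_n:=E_\theta\int|Z_n|^2d\nu_n$, it follows that

$$0\le E_\theta\int|\hat Z_n-Z_n|^2d\nu_n=Y_n-\bar q+o_p(1).$$

Hence the bounded variable $(\bar q-Y_n)_+$ tends to zero in $L^1$. Unconditionally, the $\eta_t$ are i.i.d. standard normal, so $EY_n\to\bar q$. Therefore $E|Y_n-\bar q|\to0$. This proves the first part of (2.4).

*Step 4: the critical value.* We return to the unrotated notation and follow Hoeffding's argument [11]. Let $\theta'$ be an independent copy of $\theta$. By Step 3, $T_1(\theta d^*)$ and $T_1(\theta'd^*)$ differ by $o_p(1)$ from the oracle statistics of $\theta\eta$ and $\theta'\eta$, respectively.

Given $\theta$ and $\theta'$, these two sequences are jointly Gaussian white noises with cross-correlations

$$\varsigma(l)=\pi^{-1}\operatorname{Re}\sum_b\theta_b\bar\theta'_b\int_{I_b}e^{il\lambda}d\lambda,\qquad\sum_l\varsigma(l)^2=1 .$$

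We have $E\varsigma(l)^2\le Cm/n$ and $E\varsigma(l)^4\le3\{E\varsigma(l)^2\}^2$. Hence $\sum_l|\varsigma(l)|^3\le\{\sum_l\varsigma(l)^4\}^{1/2}=o_p(1)$.

In terms of the Hermite polynomials $H_k$,

$$Z_n(u)=e^{-u^2/2}\sum_{k\ge3}\frac{(iu)^k}{k!}\;n^{-1/2}\sum_{t=1}^nH_k(\eta_t).$$

The tail of this series is small in $L^2(P\times\nu)$, uniformly in $n$. Each normalized Hermite sum is asymptotically normal. Given the phases, sums of different orders are uncorrelated, and the two sums of order $k$ have covariance at most $k!\sum_l|\varsigma(l)|^3$ in absolute value.

The theorem of Peccati and Tudor [16] states that a vector of multiple Wiener integrals of fixed orders is asymptotically normal if each component is and the covariance matrix converges. Apply it conditionally on the phases, along subsequences on which $\sum_l|\varsigma(l)|^3\to0$ almost surely. It follows that $T_1(\theta d^*)$ and $T_1(\theta'd^*)$ are asymptotically independent, each with d.f. $H$.

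For each $a$, the first two moments of $P_\theta\{T_1(\theta d^*)\le a\}$ therefore tend to $H(a)$ and $H(a)^2$. Since $H$ is continuous,

$$p_{T_1}(d^*)=1-H\Big(\int|Z_n|^2d\nu\Big)+o_p(1).$$

Also, $P\{p_{T_2}(d^*)\le\alpha_n\}\le\alpha_n\to0$. This proves the second part of (2.4).

*Step 5: local alternatives.* Under (b), the whole infinite past is perturbed, so contiguity needs an argument. We use the inequality of Zamir and Feder [24]. If $X$ is a finite vector of i.i.d. variables with differential entropy $h_0$, and $O$ is a matrix with $k$ orthonormal rows, then $OX$ has entropy at least $kh_0$. For components with the standardized d.f. $F_n$, this says that

$$\mathrm{KL}\big(\mathcal L(OX)\,\|\,N(0,I_k)\big)\le k\,\mathrm{KL}(F_n\|\Phi).$$

If the series (1.2) is truncated, then $(x_t,\eta_t)_{1\le t\le n}$ is a linear image of such a vector $OX$, with $k\le2n$. Divergence does not increase under mappings, and it is jointly lower semicontinuous under weak convergence. So the divergence between the laws of $(x_t,\eta_t)_{1\le t\le n}$ under $F_n$ and under $\Phi$ is at most $2n\,\mathrm{KL}(F_n\|\Phi)=O(1)$.

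For any laws $P,P'$ and any event $\mathcal E$, we have $P'(\mathcal E)\log\{1/P(\mathcal E)\}\le\mathrm{KL}(P'\|P)+\log2$. Thus events whose probabilities tend to zero under $\Phi$ have the same property under $F_n$. Both statements in (2.4) involve only $(x_t,\eta_t)_{1\le t\le n}$ and the independent variables $U,W$. They therefore carry over from (a) to (b). □

PROOF OF THEOREM 2.3. Let $x^G$ be a centered Gaussian sequence with the covariances of $x$, and put

$$\gamma_k(x):=\int_0^{s_k}E\exp\Big\{iv(s)\sum_lu_{kl}x_l\Big\}\,ds .$$

We claim that, in probability,

$$\Gamma_k(\tilde d)\to\gamma_k(x),\qquad E_\theta\Gamma_k(\theta\tilde d)\to\gamma_k(x^G).\tag{4.14}$$

Both functions of $\tilde d$ are Lipschitz, uniformly in $n$, and $\|\tilde d-d^x\|=o_p(1)$. By conditioning on finitely many $\varepsilon_j$, truncating and centering, we can approximate $x$ by a bounded, finitely dependent sequence $x'$ that is jointly stationary with $x$. Moreover,

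$$E\|d^x-d^{x'}\|^2\le CE(x_0-x_0')^2 .$$

The limits in (4.14) are continuous under this approximation. So it suffices to prove (4.14) with $d^x$ in place of $\tilde d$, for bounded and finitely dependent $x$.

In that case $E|d_j^x|^2\le C$ for all $j$, so the omitted frequencies are negligible. The first limit follows from the law of large numbers. The same argument gives $\Gamma_k(d^{x^G})\to\gamma_k(x^G)$. By Lemma 4.1, also $\Gamma_k(\theta d^{x^G})\to\gamma_k(x^G)$.

Now $(\theta d^x)_t^\vee=\sum_{s=1}^nb_\theta(t-s)v_sx_s$ for an $n$-periodic kernel with $\sum_{s=1}^nb_\theta(s)^2\le1$. Hoeffding's inequality gives $\max_s|b_\theta(s)|=o_p(1)$. For a bounded, centered, finitely dependent sequence and real $b_s$, the Stein–Tikhomirov argument [12] gives

$$\Big|Ee^{i\sum b_sx_s}-e^{-\operatorname{Var}(\sum b_sx_s)/2}\Big|\le C\sum_s|b_s|^3 .$$

Apply this, given $\theta$, to each term of $\Gamma_k$ and of $|\Gamma_k|^2$. The mean and the second absolute moment of $\Gamma_k(\theta d^x)$ then differ by $o(1)$ from those of $\Gamma_k(\theta d^{x^G})$. Thus $\Gamma_k(\theta d^x)\to\gamma_k(x^G)$ in $L^2$. Averaging over $\theta$ completes the proof of (4.14).

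Suppose $\gamma_k(x)=\gamma_k(x^G)$ for all $k$. By continuity and differentiation in the upper limit of the integral, $x$ and $x^G$ would have the same finite-dimensional characteristic functions. This is excluded. Hence $P\{T_2(\tilde d)\ge3c\}\to1$ for some $c>0$.

Given $\epsilon>0$, choose $x'$ as above with $\limsup_nP(\|\tilde d-d^{x'}\|>c)\le\epsilon$. The statistic $T_2$ is 2-Lipschitz. So, with probability at least $1-\epsilon-o(1)$,

$$p_{T_2}(\tilde d)\le P_\theta\{T_2(\theta d^{x'})\ge c\}\le c^{-1}E_\theta T_2(\theta d^{x'}).$$

As a function of the $M$ phase angles, $\theta z$ is Lipschitz with constant $(2m/n)^{1/2}\max_j|z_j|$. The Poincaré inequality on the torus therefore gives

$$E_\theta T_2(\theta z)\le C(m/n)^{1/2}\max_j|z_j| .$$

Since $E|d_j^{x'}|^4\le C$, we have $\max_j|d_j^{x'}|=O_p(n^{1/4})$. The bound on the $p$-value is thus $O_p(n^{-1/5})=o_p(\alpha_n)$. As $\epsilon$ is arbitrary, $E\phi_n\to1$. □

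PROOF OF THEOREM 2.4. We use one elementary fact. If a random vector has a density, then the law of its image under an invertible affine map is continuous in the map, in total variation.

(a) The coefficient sequences in the statement form a closed subset $\mathcal K$ of $\ell^2$. They satisfy (1.3), because $a(z):=1+\sum_{j\ge1} a_jz^j$ and $1/a(z)$ are bounded and analytic in the unit disc.

The vector $(x_1,\dots,x_n)$ is a unit triangular linear image of $(\eta_1,\dots,\eta_n)$, plus an independent vector that is $L^2$-continuous in $a$. Hence $a\mapsto E_a\varphi_n$ is continuous on $\mathcal K$. The sets

$$\{a\in\mathcal K:\ E_a\varphi_n\le\alpha'\text{ for all }n\ge n_0\},\qquad n_0\ge1,$$

are therefore closed, and they cover $\mathcal K$. By Baire's theorem, one of them contains a nonempty relatively open set $\mathcal O$. By taking Fejér means and shrinking, we find in $\mathcal O$ a polynomial $a(z)$, of degree $p$ say, with $\sup_{|z|\le1}|a(z)-1|<1/2$.

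For $k$ a power of 2, there are signs $e_1,\dots,e_k$ with $\sup_{|z|\le1}|\sum_je_jz^j|\le\sqrt{2k}$. These are the Rudin–Shapiro signs [19]. Fix $n\ge n_0$, put $l:=n+p$, and let

$$a^{(k)}(z):=a(z)\Big\{1+\epsilon k^{-1/2}\sum_{j=1}^ke_jz^{jl}\Big\}.$$

There is an $\epsilon>0$, independent of $n$ and $k$, for which all $a^{(k)}$ belong to $\mathcal O$. Under $a^{(k)}$,

$$x_t=a(B)\eta_t',\qquad\eta'_t:=\eta_t+\epsilon k^{-1/2}\sum_{j=1}^ke_j\eta_{t-jl}.$$

The variables $\eta'_{1-p},\dots,\eta'_n$ are i.i.d., since they involve different residue classes modulo $l$. Let $N_0$ be standard normal and independent of $\eta_0$. By the central limit theorem and the fact above, the law of $\eta_t'$ converges in total variation to that of $\eta_0+\epsilon N_0$ as $k\to\infty$.

Thus $E\varphi_n\le\alpha'$, for every $n\ge n_0$, under the moving average with polynomial $a$ and errors distributed as $\eta_0+\epsilon N_0$. If $(\eta_0+\epsilon N_0)/(1+\epsilon^2)^{1/2}$ had d.f. $F_0$, iterating this identity would give $F_0=\Phi$. This proves (a).

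(b) Take $\sigma=1$. Condition on $\eta_s$, $s\le0$, and on the signs of $\eta_1,\dots,\eta_n$. The fact above then shows that $a\mapsto E_a\varphi_n$ is continuous on $\ell^2$. Baire's theorem gives an $n_0$ and an open ball in $\ell^2$ on which $E_a\varphi_n\le\alpha'$ for all $n\ge n_0$. We may assume that its center $a$ vanishes beyond some lag $p$. Fix $\epsilon>0$ smaller than its radius.

For $n\ge n_0$ and $l:=n+p$, add $\epsilon k^{-1/2}$ to the coefficients of $a$ at lags $l,2l,\dots,kl$. This multiplies $y_t$ by

$$\exp\Big\{\epsilon k^{-1/2}\sum_{j=1}^kh(\eta_{t-jl})\Big\}.$$

For $1\le t\le n$, these factors are i.i.d. and independent of $\eta_{1-p},\dots,\eta_n$. As $k\to\infty$, they converge weakly to $e^{\tau N_t}$, where the $N_t$ are i.i.d. standard normal and $\tau^2:=\epsilon^2\operatorname{Var}h(\eta_0)>0$. The vector $(y_1,\dots,y_n)$ under $a$ has a density, so the law of the perturbed observations converges in total variation.

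The limit is the model (2.5) with coefficients $a$, scale $e^{\tau^2}$ and standardized errors $\eta_te^{\tau N_t-\tau^2}$, because these errors have the same signs as the $\eta_t$. Under this model, $E\varphi_n\le\alpha'$ for all $n\ge n_0$. The first absolute moment of the new errors is $e^{-\tau^2/2}E|\eta_0|$, so their d.f. is not $F_0$. □
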